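\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}

\title{Hadwiger-type theorems for the groups transitive on pseudo-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
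The continuous translation invariant valuations on convex bodies are classified for every connected irreducible group that acts transitively on the pseudo-spheres of an indefinite quadratic form on $\R^n$, $n\geq3$. With one explicit family of exceptions, invariant valuations exist only in degrees $0$, $n-1$ and $n$. For $\U(a,b)$ and $\SU(a,b)$ with $a+b\geq3$, their quaternionic analogues, $G_2^*$, $\Spin(4,3)$ and $\Spin(8,1)$, the tensor valuations and the generalized valuations are determined as well. In each degree $1,\ldots,n-1$, the invariant generalized valuations form a space of twice the dimension found for the compact form of the group.
\end{abstract}

\section{Introduction}

Let $V$ be a real vector space of dimension $n\geq3$ with a fixed volume form, and let $\K(V)$ be the set of convex bodies in $V$ with the Hausdorff metric. A map $\phi$ from $\K(V)$ to a vector space is a \emph{valuation} if
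$$
\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
$$
whenever $K\cup L$ is convex. We write $\Val$ for the space of continuous, translation invariant, real valued valuations, and $\Val_k$ for those homogeneous of degree $k$. If a group $G\subset\SL(V)$ acts on a vector space $W$, then $(\Val\otimes W)^G$ consists of the $W$-valued ones with $\phi(gK)=g\phi(K)$ for $g\in G$.

By Hadwiger's theorem, $\Val^{\SO(n)}$ is spanned by the intrinsic volumes. Alesker \cite{Ale00} showed that for a compact group $G$, the space $\Val^G$ has finite dimension exactly when $G$ is transitive on the unit sphere. The connected groups with this property were listed by Montgomery, Samelson and Borel \cite{MS,Bor}, and $\dim\Val^G$ is now known for all of them \cite{Ale03,Ber09,Ber11,Ber12,BV}.

Much less is known for non-compact groups. Abardia-Ev\'equoz, B\"or\"oczky, Domokos and Kert\'esz \cite{ABDK} classified the tensor valuations for $\SL(m,\C)$, a group which still contains a compact subgroup transitive on the sphere. Without such a subgroup, the main results concern the indefinite orthogonal groups. We fix some notation in order to state them.

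Let $Q$ be a non-degenerate quadratic form on $V^*$ of signature $(p,q)$ with $p,q\geq1$. Let $\Omega_1,\ldots,\Omega_c$ be the connected components of $\{Q\neq0\}$. Thus $c=2$ if $p,q\geq2$, and $c=3$ in the Lorentzian case. Using an auxiliary scalar product and the surface area measure $S_K$, we set
$$
A_i(K)=\int_{\Omega_i\cap S^{n-1}}|Q|^{1/2}\,dS_K,\qquad i=1,\ldots,c.
$$
We write $\chi$ for the constant valuation $1$, and $\Val_k^{-\infty}\supset\Val_k$ for the space of generalized valuations of degree $k$ (see Section~\ref{sec-forms}). The following was proved by Alesker and Faifman \cite{AF} for the Lorentz group and by Bernig and Faifman \cite{BF17} in general.

\begin{theo}[Alesker, Bernig, Faifman]\label{known}
For $G=\SO^+(p,q)$, the valuations $\chi,\vol,A_1,\ldots,A_c$ form a basis of $\Val^G$, and $\dim(\Val_k^{-\infty})^G=c$ for $1\leq k\leq n-1$.
\end{theo}

In this paper, we solve the corresponding problem for the indefinite analogues of the other transitive groups. Consider the connected subgroups of $\SO^+(p,q)$ that act irreducibly on $V$ and transitively on each component of the pseudo-spheres $\{Q=\pm1\}$. Their compact forms are transitive on a sphere. Taking real forms in the list of \cite{MS,Bor} gives the following groups, where $a,b\geq1$.
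\begin{description}
\item[Type I:] $\SO^+(p,q)$; $\U(a,b)$ and $\SU(a,b)$ with $a+b\geq3$; $\Sp(a,b)$, $\Sp(a,b)\U(1)$ and $\Sp(a,b)\Sp(1)$; the split group $G_2^*$ on $\R^7$; $\Spin(4,3)$ on $\R^8$; $\Spin(8,1)$ on $\R^{16}$.
\item[Type II:] $\Sp(2m,\R)\SO(2)$ with $m\geq1$ and $\Sp(2m,\R)\SL(2,\R)$ with $m\geq2$, both on $\R^{2m}\otimes\R^2$; $\Spin(5,4)$ on $\R^{16}$.
\end{description}
The groups of type I are also transitive on each component of the light cone. The first group of type II is $\U(1,1)$ when $m=1$. As far as we know, no classification was available for any of these groups other than $\SO^+(p,q)$.

On $\R^{2m}\otimes\R^2=\R^{2m}\oplus\R^{2m}$, we define
$$
\Theta(K)=\int_0^\pi\vol_{2m}\{x\cos\theta+y\sin\theta:\,(x,y)\in K\}\,d\theta .
$$
This is a continuous valuation of degree $2m$, invariant under translations and under $\Sp(2m,\R)\SO(2)$. Our first result says that it is the only new example.

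\begin{theo}\label{main}
Let $G$ be of type I or II. Then $\chi,\vol,A_1,\ldots,A_c$ form a basis of $\Val^G$, unless $G=\Sp(2m,\R)\SO(2)$. In that case, a basis is obtained by adding $\Theta$.
\end{theo}

The many invariant valuations of the compact groups reappear as generalized valuations. Let $G_\C\subset\SO(V_\C)$ be the complexification of $G$. Let $G_u\subset G_\C$ be a compact form, acting on a Euclidean real form $V_u$ of $V_\C$. By a \emph{$G$-module} we mean a finite dimensional representation of $G$ whose complexification extends to an algebraic representation of $G_\C$. All tensor representations are of this kind.

\begin{theo}\label{transfer}
If $G$ is of type I and $1\leq k\leq n-1$, then
$$
\dim\,(\Val_k^{-\infty})^G=c\cdot\dim\Val_k(V_u)^{G_u}.
$$
For $2\leq k\leq n-2$, the same identity holds for equivariant valuations with values in any complex $G$-module.
\end{theo}

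Inserting the dimensions from \cite{Ale03,Ber09,Ber11,BV}, and writing $m=a+b\geq3$, we obtain the following values.
$$
\begin{array}{c|c|c|c|c}
G&\U(a,b)&\SU(a,b)&G_2^*,\ \Spin(4,3)&\Spin(8,1)\\ \hline
\dim(\Val^{-\infty})^G&m^2+3m&m^2+3m+6+2(-1)^m&18&284
\end{array}
$$
In each of these cases, the continuous valuations form a subspace of dimension four.

Finally, we consider tensor valuations. Let $\T^r(V)$ be the space of symmetric $r$-tensors, so that $Q\in\T^2(V)$. A valuation $Z:\K(V)\to\T^r(V)$ is \emph{translation covariant} if
$$
Z(K+y)=\sum_{l=0}^rZ^{r-l}(K)\odot\frac{y^l}{l!}
$$
for suitable $Z^{r-l}:\K(V)\to\T^{r-l}(V)$. Examples are
$$
M^r(K)=\frac1{r!}\int_Kx^r\,dx,\qquad
A_i^r(K)=\frac1{r!}\int_{\partial K}x^r\,|Q(\nu_x)|^{1/2}\,\mathbf 1_{\Omega_i}(\nu_x)\,d\mathcal H^{n-1}(x),
$$
where $\nu_x$ is the outer unit normal. The second one extends continuously to all convex bodies, by the weak continuity of support measures \cite{Sch}. The next theorem is the indefinite counterpart of Alesker's description of the Minkowski tensors \cite{Ale99}. To our knowledge, it is new even for the Lorentz group.

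\begin{theo}\label{tensor}
Let $G$ be of type I.
\begin{description}
\item[(i)] $(\Val\otimes W)^G=\Val^G\otimes W^G$ for every $G$-module $W$.
\item[(ii)] A map $Z:\K(V)\to\T^r(V)$ is a continuous, $G$-equivariant and translation covariant valuation if and only if it is a linear combination of the $Q^l\odot M^{r-2l}$, the $Q^l\odot A_i^{r-2l}$ and, for even $r$, the constant $Q^{r/2}$.
\end{description}
\end{theo}

The plan of the proof comes from \cite{ABDK}. There, a translation covariant valuation is reduced to a translation invariant one through its top coefficient. Equivariance then gives an explicit formula in general position, and this formula turns out to be too singular at a degenerate position to belong to a non-zero valuation. The regularity that produces the contradiction in \cite{ABDK} comes from a transitive compact subgroup, which our groups lack. We replace it by an estimate that holds for all continuous valuations (Lemma~\ref{tame}). We also apply the argument to a distribution on $V^*$ instead of the Klain function. Some such change is needed, since there are discontinuous Lorentz invariant valuations with continuous Klain function \cite{AF}.

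The study of invariant currents near the light cone, and the use of complex powers of $Q$, go back to \cite{AF,BF17,BFS}. Lemma~\ref{harmonic} is an instance of an argument of Kostant \cite{Kos}. Our proofs do not use Theorem~\ref{known}. We do not treat reducible groups, nor generalized valuations for type II.

The paper is organized as follows. Section~\ref{sec-reduction} reduces Theorems~\ref{main} and \ref{tensor} to Propositions~\ref{propI} and \ref{propII}. Section~\ref{sec-forms} describes valuations by distributions and proves the estimate that continuity imposes. Section~\ref{sec-orbits} determines the equivariant distributions, and Theorem~\ref{transfer} is deduced in Section~\ref{sec-gen}. The two propositions are proved in Sections~\ref{sec-I} and \ref{sec-II}.

\section{Proof of Theorems~\ref{main} and \ref{tensor}}\label{sec-reduction}

We start from the following classical facts (see \cite[Chapter~6]{Sch}).

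\begin{theo}[Hadwiger, McMullen]\label{classical}
We have $\Val=\bigoplus_{k=0}^n\Val_k$, with $\Val_0=\R\chi$ and $\Val_n=\R\,\vol$. The elements of $\Val_1$ are Minkowski additive. The elements of $\Val_{n-1}$ are the maps $K\mapsto\int f\,dS_K$, where $f$ is a continuous $1$-homogeneous function on $V^*$, unique up to a linear function.
\end{theo}

The new ingredients are the next two statements.

\begin{prop}\label{propI}
Let $G$ be of type I, and let $W$ be a $G$-module.
\begin{description}
\item[(i)] $(\Val_k\otimes W)^G=0$ for $1\leq k\leq n-2$.
\item[(ii)] Every continuous, Minkowski additive and equivariant map $\K(V)\to W$ is zero.
\item[(iii)] Every continuous, $1$-homogeneous and equivariant map $f:V^*\to W$ is the sum of a linear map and $\sum_i|Q|^{1/2}\mathbf 1_{\Omega_i}w_i$, for some $w_i\in W^G$.
\end{description}
\end{prop}

\begin{prop}\label{propII}
Let $G$ be of type II, and let $1\leq k\leq n-2$. Then $\Val_k^G=\R\Theta$ if $G=\Sp(2m,\R)\SO(2)$ and $k=2m$, and $\Val_k^G=0$ otherwise.
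\end{prop}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{tensor} based on Propositions~\ref{propI} and \ref{propII}]
Let $\phi\in(\Val\otimes W)^G$, where $W=\R$ if $G$ is of type II. The homogeneous components of $\phi$ are equivariant. Those of degree $0$ and $n$ lie in $\chi W^G$ and $\vol\,W^G$, and the propositions deal with the degrees $1,\ldots,n-2$.

The component of degree $n-1$ is given by a function $f:V^*\to W$. Together with the linear maps $V^*\to W$, it spans a finite dimensional representation of $G$, and $G$ fixes $f$ modulo the linear maps. As $G$ is reductive with compact centre, this representation is completely reducible. Hence we may choose $f$ equivariant. For type I, we now apply Proposition~\ref{propI}~(iii). For type II, transitivity on the pseudo-spheres shows that $f$ is a multiple of $|Q|^{1/2}$ on each $\Omega_i$. The $A_i$ are linearly independent, because a linear function vanishing on the light cone is zero. This proves Theorem~\ref{main} and Theorem~\ref{tensor}~(i).

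The valuations listed in Theorem~\ref{tensor}~(ii) have the required properties. For the converse, we use induction on $r$, the case $r=0$ being Theorem~\ref{main}. If $r\geq1$, then $Z^{r-1}$ is again continuous, equivariant and translation covariant, with coefficients $Z^{r-2},\ldots,Z^0$ (see \cite{McM97}). The corresponding coefficients of $M^r$ and $A_i^r$ are $M^{r-1}$ and $A_i^{r-1}$. By the induction hypothesis, we may therefore subtract a combination of the listed valuations so that $Z^{r-1}$ becomes a constant $w$. Then
$$
Z(K+y)=Z(K)+w\odot y .
$$
Let $\mathrm{st}(K)$ be the Euclidean Steiner point. Since $Z-w\odot\mathrm{st}$ is translation invariant, $Z$ is a sum of homogeneous continuous valuations, each of them equivariant. The one of degree one is Minkowski additive and takes the value $w\odot y$ at $\{y\}$. Thus $w=0$ by Proposition~\ref{propI}~(ii), and $Z$ is translation invariant. The invariants in $\T^r(V)$ are the multiples of $Q^{r/2}$ for even $r$, and zero for odd $r$. Part (i) now completes the proof.
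\end{proof}

\section{Translation invariant valuations as distributions}\label{sec-forms}

No group invariance is assumed in this section. We fix $1\leq k\leq n-1$ and put $j=n-k$.

Let $\mathbb P_+(V^*)$ be the sphere of rays in $V^*$. The manifold $V\times\mathbb P_+(V^*)$ has the contact structure given by $\alpha=\langle\nu,dx\rangle$, and we write $\pi$ for its projection to $V$. A valuation in $\Val_k$ is \emph{smooth} if it is obtained by integrating a translation invariant form $\omega$ of bidegree $(k,j-1)$ over the normal cycle. The smooth valuations form a dense subspace $\Val_k^\infty$. The space $\Val_k^{-\infty}$ is the dual of $\Val_{j}^\infty$, and $\Val_k$ embeds in it continuously and $\SL(V)$-equivariantly \cite{AF}. The \emph{Rumin differential} $D\omega$ is the unique form $d(\omega+\alpha\wedge\xi)$ that is a multiple of $\alpha$. We use the following description, which rests on the kernel theorem of \cite{BB}; see \cite{AB,BF16,BF17}.

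\begin{theo}[Alesker, Bernig, Br\"ocker, Faifman]\label{currents}
The assignment $\omega\mapsto D\omega$ induces a weakly continuous, $\SL(V)$-equivariant bijection $\phi\mapsto T_\phi$ from $\Val_k^{-\infty}$ onto the space of translation invariant generalized forms $T$ of bidegree $(k,j)$ on $V\times\mathbb P_+(V^*)$ with
$$
dT=0,\qquad\alpha\wedge T=0,\qquad\pi_*T=0.
$$
Smooth valuations correspond to smooth forms.
\end{theo}

Here $\pi_*T$ is an element of $V^*$ if $k=1$, and it vanishes automatically if $k\geq2$.

We pull $T$ back to $V\times(V^*\setminus\{0\})$ and identify $\Lambda^jV$ with $\Lambda^kV^*$ by the volume form. Then $T$ is a distribution on $V^*\setminus\{0\}$ with values in $\Lambda^kV^*\otimes\Lambda^kV^*$. Let $e_1,\ldots,e_n$ be a basis of $V$, let $\partial_i=\partial/\partial\nu(e_i)$, and let the superscripts $1,2$ indicate the factor on which an operation acts. The conditions $dT=0$ and $\alpha\wedge T=0$, together with the fact that $T$ is a pull-back, become
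\begin{equation}\label{conditions}
T\mbox{ is homogeneous of degree }-j,\qquad
\nu\wedge^1T=\nu\wedge^2T=0,\qquad
\sum_i\iota^2_{e_i}\partial_iT=0 .
\end{equation}
Applying the last operator to $\nu\wedge^1T=0$ gives the Bianchi identity $\sum_ie_i^*\wedge^1\iota^2_{e_i}T=0$. The tensors satisfying this identity form an irreducible $\SL(V)$-module $E_k$, spanned by the squares of decomposable $k$-forms (see \cite{Kul}, or use Pieri's rule). In particular, its elements are symmetric, and each is determined by its values $T(w,w)$ on decomposable $w\in\Lambda^kV$.

\begin{defi}
A distribution $u$ on $V^*\setminus\{0\}$ is \emph{tame} if
$$
\langle u,\rho\cdot\eta(z/\varepsilon)\rangle=o(1/\varepsilon)\qquad\mbox{as }\varepsilon\to0^+
$$
for all $\rho\in C_c^\infty(V^*\setminus\{0\})$, all $\eta\in C_c^\infty(\R^l)$, $l\geq1$, and all smooth $\R^l$-valued maps $z$ defined near the support of $\rho$.
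\end{defi}

Tameness is preserved by linear combinations with smooth coefficients. By Goodey and Weil \cite{GW}, a continuous Minkowski additive $\psi:\K(V)\to\R$ is determined by a distribution $u_\psi$ on $S^{n-1}$, with $\psi(K)=\langle u_\psi,h_K\rangle$ whenever the support function $h_K$ is smooth. We extend $u_\psi$ to $V^*\setminus\{0\}$ with homogeneity $-n-1$. This makes $\psi\mapsto u_\psi$ equivariant under $\SL(V)$.

\begin{lemma}\label{tame}
\begin{description}
\item[(i)] If $\psi$ is continuous and Minkowski additive, then $u_\psi$ is tame.
\item[(ii)] If $\phi\in\Val_k$, then all components of $T_\phi$ are tame.
\end{description}
\end{lemma}

\begin{proof}
For (i), we may assume $\rho\geq0$. Choose $M$ so large that $a_0(z)=M(1+|z|^2)^{1/2}$ and $a_1=a_0+\eta$ are both convex. For $i=0,1$ and $0<\varepsilon<1$, set
$$
f_{i,\varepsilon}=\rho\cdot\varepsilon\,a_i(z/\varepsilon),\qquad
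h_{i,\varepsilon}(\nu)=\int_0^\infty f_{i,\varepsilon}(r\nu)\,r^{-2}\,dr .
$$
The Hessian of $f_{i,\varepsilon}$ is the sum of $\varepsilon^{-1}\rho\,\nabla^2a_i(dz,dz)\geq0$ and of terms bounded uniformly in $\varepsilon$. The function $h_{i,\varepsilon}$ is $1$-homogeneous, and its Hessian on the unit sphere is bounded from below uniformly in $\varepsilon$. Hence there is an $R$, independent of $\varepsilon$, such that $R|\nu|+h_{i,\varepsilon}$ is the support function of a convex body $K_{i,\varepsilon}$. Both $f_{0,\varepsilon}$ and $f_{1,\varepsilon}$ tend uniformly to $M\rho|z|$, so the two bodies have the same limit. Using polar coordinates, we get
$$
\varepsilon\,\langle u_\psi,\rho\cdot\eta(z/\varepsilon)\rangle=\psi(K_{1,\varepsilon})-\psi(K_{0,\varepsilon})\longrightarrow0 .
$$

For (ii), choose a scalar product compatible with the volume form, with unit ball $B$. The map $\psi(C)=\frac{d}{dt}\big|_{t=0^+}\phi(B+tC)$ belongs to $\Val_1$. We claim that
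\begin{equation}\label{trace}
u_\psi=\pm|\nu|^{-k-1}\,\mathrm{tr}\,T_\phi ,
\end{equation}
with a sign depending only on $n$ and $k$. By density, we may assume that $\phi$ is smooth, so that $T_\phi=d(\omega+\alpha\wedge\xi)=\alpha\wedge\tau$. For smooth $h_C$, the normal cycle of $B+tC$ is parametrized by $\nu\mapsto(\nu+t\nabla h_C(\nu),\nu)$, and $\alpha$ vanishes on it. Cartan's formula shows that $\psi(C)$ is the integral of $\iota_{\nabla h_C}T_\phi$, and hence of $h_C\tau$, over the normal cycle of $B$. There $dx=d\nu$, so $\tau$ restricts to $\pm\mathrm{tr}\,T_\phi$ times the area form. This proves \eqref{trace}.

By (i), the trace of $T_\phi$ is tame for every such scalar product. These traces span a non-zero $\SL(V)$-invariant subspace of the irreducible module $E_k^*$, so they span $E_k^*$.
\end{proof}

\section{Orbits and equivariant distributions}\label{sec-orbits}

From now on, $G$ is of type I or II, with Lie algebra $\g$. Distributions are allowed to be complex valued.

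The group $G_\C$ is transitive on each complex quadric $\{Q=\lambda\}$, $\lambda\neq0$. Indeed, for $\lambda=1$ the orbit of a unit vector of $V_u^*$ is open, since $G_u$ is transitive on the sphere. It is also closed, since this vector has minimal Hermitian norm on the quadric (Kempf--Ness).

We define a subvariety $Y_\C$ of the complex null cone by the following table.
$$
\begin{array}{l|l|c}
\mbox{group}&Y_\C&\mbox{codim. in the cone}\\ \hline
\SO(n,\C),\ G_2^\C,\ \Spin(7,\C)&\{0\}&n-1\\
\mbox{unitary type, on }\C^m\oplus(\C^m)^*&\mbox{the two summands}&m-1\\
\mbox{symplectic type, on }\C^{2m}\otimes\C^2&\mbox{tensors of rank }\leq1&2m-2\\
\Spin(9,\C)&\mbox{pure spinors and }0&4
\end{array}
$$
We count $\U(1,1)$ as being of symplectic type with $m=1$, so that $Y_\C$ is the whole cone. In all other cases, $Y_\C$ has codimension at least two in the cone, and its complement in the cone is a single orbit. This is elementary for the classical groups and well known for $G_2^\C$; for the spin groups see \cite{Igu}.

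Let $Y$ be the set of non-zero real points of $Y_\C$, and let $U=V^*\setminus(Y\cup\{0\})$. Every $G$-orbit in $U$ is open in a level set of $Q$.

For type I, the set $Y$ is empty. Indeed, in the unitary case complex conjugation interchanges the two summands. For $\Sp(a,b)$, it acts on $\C^2$ by a quaternionic structure, which fixes no line. A real pure spinor for $\Spin(8,1)$ would give a totally isotropic $4$-plane in $\R^{8,1}$.

Let $E$ be a complex $G$-module, and let $\mathcal H$ be the space of equivariant polynomial maps $V_\C^*\to E$ that are harmonic with respect to $Q$.

\begin{lemma}\label{harmonic}
For $\nu\in U$, evaluation at $\nu$ is an isomorphism from $\mathcal H$ onto the subspace of $E$ annihilated by the stabilizer $\g_\nu$.
\end{lemma}

\begin{proof}
Let $X$ be the complex level set of $Q$ through $\nu$. It is an irreducible normal variety, and each regular function on it is the restriction of exactly one harmonic polynomial. The orbit $O=G_\C\nu$ is dense in $X$, so evaluation is injective.

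We claim that the stabilizer of $\nu$ in $G_\C$ is connected. If $Q(\nu)\neq0$, then $O=X$ retracts to $S^{n-1}$. If $Q(\nu)=0$ and $n\geq4$, then $X\setminus\{0\}$ retracts to the Stiefel manifold of $2$-frames in $\R^n$, and $O$ is obtained from it by removing a subvariety of codimension at least two. In both cases $O$ is simply connected, and the claim follows. If $Q(\nu)=0$ and $n=3$, the stabilizer in $\SO(3,\C)$ is unipotent, hence connected.

Therefore, if $\g_\nu e=0$, then $g\nu\mapsto ge$ is a regular equivariant map $O\to E$. As $X\setminus O$ has codimension at least two, this map extends to $X$. Its harmonic extension to $V_\C^*$ is equivariant by uniqueness.
\end{proof}

For $s\in\frac12\Z$, let $\F_s$ be the space of distributions on $\R$ that are homogeneous of degree $-s$. It has dimension two, and restriction to a half-line maps it onto the multiples of $|t|^{-s}$. For $s>0$, it is spanned by $(t\pm i0)^{-s}$ (see \cite[Section~3.2]{Hor}). In particular, multiplication by $t$ is a bijection $\F_{s+1}\to\F_s$ for $s>0$.

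Let $\D_s$ be the space of distributions on $U$ that are homogeneous of degree $-2s$ and locally of the form $f\circ Q$. Near a null vector, such an $f$ is the germ of an element of $\F_s$. For type I, we have
\begin{equation}\label{dimD}
\dim\D_s=c .
\end{equation}
Indeed, for $p,q\geq2$ the light cone is connected, and $\D_s\cong\F_s$. In the Lorentzian case, $\D_s$ consists of the pairs of elements of $\F_s$, one for each nappe, that agree on the half-line corresponding to the region between the nappes. Again for type I, multiplication by $Q$ is a bijection $\D_{s+1}\to\D_s$ if $s>0$.

We fix a basis $h_1,\ldots,h_N$ of $\mathcal H$ consisting of homogeneous maps.

\begin{lemma}\label{structure}
If $T$ is an equivariant $E$-valued distribution on $U$, homogeneous of degree $-d$ with $d\in\Z$, then
$$
T=\sum_ih_iF_i\qquad\mbox{with }F_i\in\D_{(d+\deg h_i)/2}.
$$
\end{lemma}

\begin{proof}
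For $X\in\g$, let $\widehat X$ be the induced vector field. Equivariance means that $\widehat XT=X\cdot T$. The stabilizers $\g_\nu$ form a vector bundle over $U$. If $\sum_ay_a(\nu)X_a$ is a local section of it, then $\sum_ay_a\widehat X_a=0$, and so $\sum_ay_aX_a\cdot T=0$. By Lemma~\ref{harmonic}, the bundle map $E\to\mathrm{Hom}(\g_\nu,E)$ has constant rank, and $h_1,\ldots,h_N$ is a frame of its kernel. Hence $T=\sum_ih_iF_i$ with unique scalar distributions $F_i$.

By uniqueness, the $F_i$ are homogeneous and $G$-invariant. The fields $\widehat X$ span the kernel of $dQ$, so each $F_i$ is locally of the form $f\circ Q$.
\end{proof}

Let $\Pol_l$ be the space of homogeneous polynomials of degree $l$ on $V^*$, with $\Pol_l=0$ for $l<0$. For $P=\sum_aP_a\otimes f_a\in\Pol_l\otimes\F_s$, we write $[P]=\sum_aP_a\cdot(f_a\circ Q)$.

Suppose that $d\geq1$ in Lemma~\ref{structure}. Then all indices $(d+\deg h_i)/2$ are positive, and we can raise them by integers at the cost of factors $Q$. Thus, near a null vector in $U$ and for every large $s$, each component of $T$ has the form
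\begin{equation}\label{local}
u=[P]+[P'],\qquad P\in\Pol_{2s-d}\otimes\F_s,\quad P'\in\Pol_{2s-1-d}\otimes\F_{s-1/2}.
\end{equation}

\begin{lemma}\label{division}
Let $u$ be given by \eqref{local} on a neighbourhood $N$ of a non-zero null vector, where $d\geq1$ and $s\geq3/2$.
\begin{description}
\item[(i)] If $u$ is the restriction of a tame distribution, then it has a representation \eqref{local} with $s=3/2$.
\item[(ii)] If $u=0$, then $P=P'=0$.
\end{description}
The same holds on $N\cap\{\pm Q>0\}$, with $\F_s$ replaced by the multiples of $|t|^{-s}$ on the corresponding half-line.
\end{lemma}

\begin{proof}
Write $P=\sum_aP_a\otimes f_a$ with a basis $f_a$ of $\F_s$, and let $\sigma$ be the measure $\delta(Q)$. Integrating first over the level sets of $Q$ and then using the homogeneity of the $f_a$, we find for $\rho\in C_c^\infty(N)$ and $s\geq1$ that
$$
\langle u,\rho\cdot\eta(Q/\varepsilon)\rangle
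=\varepsilon^{1-s}\sum_a\langle f_a,\eta\rangle\int P_a\rho\,d\sigma+O(\varepsilon^{3/2-s}).
$$
Suppose that $u$ is tame and $s\geq2$, or that $u=0$. Then the coefficient of $\varepsilon^{1-s}$ vanishes for all $\rho$ and $\eta$. Hence each $P_a$ vanishes on an open piece of the real light cone, and so it is divisible by the irreducible polynomial $Q$.

If $s>1$, we may now replace $P$ by $\sum_a(P_a/Q)\otimes tf_a$. After exchanging the roles of the two summands, we have a representation \eqref{local} with $s-\frac12$ in place of $s$. Repeating this step proves (i).

In case (ii), we continue until $s=1$. Now the $P_a$ have degree at most one and are divisible by $Q$, so they vanish. The polynomials in $P'$ are constant, so they vanish as well. Every step was injective, and (ii) follows.

For the one-sided version, we take $\eta$ supported in the open half-line.
\end{proof}

\section{Generalized valuations}\label{sec-gen}

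\begin{proof}[Proof of Theorem~\ref{transfer}]
We start with $k=n-1$. The space $\Val_{n-1}^{-\infty}$, being dual to $\Val_1^\infty$, consists of the $1$-homogeneous distributions on $V^*\setminus\{0\}$ modulo linear functions. As in Section~\ref{sec-reduction}, an invariant class has an invariant representative. This representative is unique, since $G$ fixes no non-zero linear function. Thus the invariants are identified with $\D_{-1/2}$, which has dimension $c$ by \eqref{dimD}. For $G_u$, the dimension is one by Theorem~\ref{classical}.

Now let $1\leq k\leq n-2$. Let $W$ be a complex $G$-module, with $W=\C$ if $k=1$, and put $E=\Lambda^kV^*\otimes\Lambda^kV^*\otimes W$. If $k=1$, then $\pi_*T$ is an invariant vector of $V_\C^*$, and hence zero. By Theorem~\ref{currents}, our task is to count the equivariant $E$-valued solutions of \eqref{conditions}.

For $s>0$, let $\mathcal P_s$ be the space of $G_\C$-equivariant polynomial maps $P:V_\C^*\to E$, homogeneous of degree $2s-j$, such that
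\begin{equation}\label{algebraic}
\nu\wedge^1P=\nu\wedge^2P=0,\qquad
\sum_i\iota^2_{e_i}\big(Q\,\partial_iP-s\,(\partial_iQ)P\big)=0 .
\end{equation}
Fix a large $s$. By Lemma~\ref{structure}, an equivariant $T$ of degree $-j$ can be written as
$$
T=\sum_aP_aF_a+\sum_aP'_aF'_a .
$$
Here $F_a$ and $F'_a$ are bases of $\D_s$ and $\D_{s-1/2}$, and $P_a,P'_a$ are equivariant polynomial maps. An element of $\D_s$ is determined by its germs along the light cone, so this expression is unique by Lemma~\ref{division}~(ii).

Write $F_a=Q\widetilde F_a$, where the $\widetilde F_a$ form a basis of $\D_{s+1}$. Then $\partial_iF_a=-s(\partial_iQ)\widetilde F_a$, and therefore
$$
\partial_i(P_aF_a)=\big(Q\,\partial_iP_a-s\,(\partial_iQ)P_a\big)\widetilde F_a .
$$
A similar formula holds for $P'_aF'_a$. The left-hand sides of the equations in \eqref{conditions} are homogeneous of degrees $1-j$ and $-1-j$. Both degrees are negative, because $j\geq2$. By Lemma~\ref{division}~(ii) once more, $T$ satisfies \eqref{conditions} if and only if all $P_a$ lie in $\mathcal P_s$ and all $P'_a$ lie in $\mathcal P_{s-1/2}$. We conclude that
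\begin{equation}\label{iso}
(\Val_k^{-\infty}\otimes W)^G\cong(\mathcal P_s\otimes\D_s)\oplus(\mathcal P_{s-1/2}\otimes\D_{s-1/2}).
\end{equation}

Lemmas~\ref{harmonic} and \ref{structure} apply equally to $G_u$ acting on $V_u^*\setminus\{0\}$, where there are no null vectors and $\D_s=\C\,Q^{-s}$. The expression $T=PQ^{-s}+P'Q^{-s+1/2}$ is unique, since $\sqrt Q$ is not a rational function. The equations \eqref{algebraic} involve only $V_\C$ and $G_\C$. Hence the $G_u$-equivariant generalized valuations form a space isomorphic to $\mathcal P_s\oplus\mathcal P_{s-1/2}$. They are all smooth, so this space is $(\Val_k(V_u)\otimes W)^{G_u}$. Comparing with \eqref{iso} and using \eqref{dimD} proves the theorem.
\end{proof}

\section{Continuous valuations: $G$ is of type I}\label{sec-I}

The following lemma holds for both types. It is the step at which the explicit formula of Lemma~\ref{structure} proves to be too singular.

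\begin{lemma}\label{vanishU}
If $W$ is a $G$-module, $1\leq k\leq n-2$ and $\phi\in(\Val_k\otimes W)^G$, then $T_\phi$ vanishes on $U$.
\end{lemma}

\begin{proof}
Assume first that $G\neq\U(1,1)$, and work near a null vector in $U$. The components of $T=T_\phi$ have the form \eqref{local} with $d=j\geq2$, and they are tame by Lemma~\ref{tame}~(ii). By Lemma~\ref{division}~(i),
$$
T=\sum_aP_a\cdot(f_a\circ Q)+\sum_aP'_a\cdot(f'_a\circ Q).
$$
Here $f_a$ and $f'_a$ are bases of $\F_{3/2}$ and $\F_1$. The $P_a$ and $P'_a$ are polynomial maps into $E_k\otimes W_\C$ of degrees $3-j$ and $2-j$, and so of degree at most one.

Let $P$ be any one of these maps. Applying Lemma~\ref{division}~(ii) with $d=j-1\geq1$ to $\nu\wedge^1T=\nu\wedge^2T=0$, we obtain $\nu\wedge^1P=\nu\wedge^2P=0$. Let $w=v_1\wedge\ldots\wedge v_k$, and choose $\nu_0\neq0$ annihilating $v_1,\ldots,v_k$. For $\nu$ near $\nu_0$, choose $x\in V$ depending smoothly on $\nu$ such that $\nu(x)=1$. Since $w=x\wedge\iota_\nu w+\iota_\nu(x\wedge w)$, we have
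$$
P(\nu)(w,w)=P(\nu)(x\wedge\iota_\nu w,\;x\wedge\iota_\nu w).
$$
The right-hand side vanishes to second order at $\nu_0$, while the left-hand side is a polynomial of degree at most one. Hence $P(w,w)=0$ for all decomposable $w$, and $P=0$.

Thus $T$ vanishes near every null vector in $U$. Such neighbourhoods meet every $\Omega_i$. By equivariance and homogeneity, $T$ vanishes on every $\Omega_i$, and hence on $U$.

If $G=\U(1,1)$, then $U=\{Q\neq0\}$. We apply the same argument on each side of the light cone, using the one-sided version of Lemma~\ref{division}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propI}]
For type I we have $U=V^*\setminus\{0\}$, so (i) follows from Lemma~\ref{vanishU} and Theorem~\ref{currents}.

Let $\psi$ be as in (ii). Then $u_\psi$ is equivariant, homogeneous of degree $-n-1$, and tame by Lemma~\ref{tame}~(i). Near the light cone, Lemma~\ref{division}~(i) represents it by polynomials of degrees $2-n$ and $1-n$. These degrees are negative, so $u_\psi$ vanishes there. By equivariance and homogeneity $u_\psi=0$, and thus $\psi=0$.

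For (iii), Lemma~\ref{structure} gives $f=\sum_ih_iF_i$ with $F_i\in\D_{(\deg h_i-1)/2}$. The $h_i$ are linearly independent at each point of $U$, so the $F_i$ are continuous across the light cone. If $\deg h_i\geq2$, this forces $F_i=0$. If $\deg h_i=1$, then $F_i$ is constant, and $h_iF_i$ is linear. If $\deg h_i=0$, then $h_i$ is an invariant vector, and $F_i$ is a multiple of $|Q|^{1/2}$ on each component of $\{Q\neq0\}$.
\end{proof}

\section{Continuous valuations: $G$ is of type II}\label{sec-II}

Let $\phi\in\Val_k^G$ with $1\leq k\leq n-2$, and let $T=T_\phi$. By Lemma~\ref{vanishU}, $T$ is supported on the cone $Y$ of real tensors of rank one, or of real pure spinors. This cone is a closed submanifold of $V^*\setminus\{0\}$, and $G$ is transitive on each of its components. We write $Y_\nu\subset V^*$ for its tangent space at $\nu$.

\begin{lemma}\label{weights}
The distribution $T$ is a measure on $Y$ with a smooth density $\gamma$, and
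\begin{equation}\label{tangent}
\gamma(\nu)\in(\nu\wedge\Lambda^{k-1}Y_\nu)\otimes(\nu\wedge\Lambda^{k-1}Y_\nu).
\end{equation}
Let $a_t\in G$ be a diagonalizable one-parameter group with $a_t\nu=e^{\mu t}\nu$, and let $\mu_1,\ldots,\mu_l$ be its weights on $Y_\nu/\R\nu$. Then $\gamma(\nu)$ has weight
\begin{equation}\label{weight}
k\mu+\sum_{i=1}^l(\mu_i-\mu).
\end{equation}
\end{lemma}

\begin{proof}
In local coordinates $(y,z)$ with $Y=\{z=0\}$, we can write $T=\sum_{|\beta|\leq b}T_\beta(y)\,\partial_z^\beta\delta(z)$. Then
$$
\langle T,\rho\cdot\eta(z/\varepsilon)\rangle
=(-\varepsilon)^{-b}\sum_{|\beta|=b}\partial^\beta\eta(0)\,\langle T_\beta,\rho|_Y\rangle+O(\varepsilon^{1-b}).
$$
Since $T$ is tame, the top coefficients vanish if $b\geq1$. Hence $T=\gamma(y)\delta(z)$. By equivariance and transitivity, $\gamma$ is smooth.

The terms containing $\partial_z\delta$ in the last equation of \eqref{conditions} show that $\iota^2_v\gamma=0$ for every $v\in V$ conormal to $Y$. Thus the second factor of $\gamma(\nu)$ lies in $\Lambda^kY_\nu$. The symmetry of the elements of $E_k$ and the remaining equations of \eqref{conditions} give \eqref{tangent}.

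As a measure, $T$ satisfies $T(gA)=g\,T(A)$ for $g\in G$, and $T(\lambda A)=\lambda^kT(A)$ for $\lambda>0$, where $A\subset Y$ is compact. The map $b_t=e^{-\mu t}a_t$ preserves $Y$ and fixes $\nu$. Its Jacobian along $Y$ at $\nu$ is $\exp\big(t\sum_i(\mu_i-\mu)\big)$. Shrinking $A$ to $\nu$ in the identity $T(b_tA)=e^{-k\mu t}a_tT(A)$ gives \eqref{weight}.
\end{proof}

By \eqref{tangent}, we have $\gamma=0$ unless $k-1\leq l$. Moreover, every weight that can occur in $\gamma(\nu)$ has the form
\begin{equation}\label{possible}
2\mu+\sum_{i\in I}\mu_i+\sum_{i\in J}\mu_i,\qquad|I|=|J|=k-1 .
\end{equation}
It remains to compare \eqref{weight} with \eqref{possible}.

\subsection{Case $G=\Sp(2m,\R)\SO(2)$}

Here $Y$ is a single orbit. Let $\nu=v\otimes\theta$, and let $a_t\in\Sp(2m,\R)$ have weight $1$ on $v$, weight $-1$ on a vector symplectically paired with $v$, and weight $0$ on the symplectic complement of these two vectors. We have $Y_\nu=\R^{2m}\otimes\theta+v\otimes\R^2$. Hence $\mu=1$, $l=2m$, and the $\mu_i$ are $1$, $-1$ and $2m-2$ zeros. The weight \eqref{weight} equals $k-2m$.

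All the numbers \eqref{possible} are non-negative, so $\gamma=0$ if $k<2m$. For $k=2m+1$, the only number \eqref{possible} is $2$, while $k-2m=1$, so again $\gamma=0$. For $k=2m$, the weight $0$ occurs only when both $I$ and $J$ omit the index with $\mu_i=1$. Thus $\gamma(\nu)$ lies in a fixed line. Since $\gamma(\nu)$ determines $T$, we get $\dim\Val_{2m}^G\leq1$, and therefore $\Val_{2m}^G=\R\Theta$.

\subsection{Case $G=\Sp(2m,\R)\SL(2,\R)$}

By the previous case, $\phi$ is a multiple of $\Theta$. On bodies in $\R^{2m}\oplus\{0\}$, the valuation $\Theta$ is a positive multiple of $\vol_{2m}$. The element $\mathrm{diag}(2,\frac12)$ of $\SL(2,\R)$ dilates these bodies by the factor $2$. Hence $\Theta$ is not $G$-invariant, and $\phi=0$.

\subsection{Case $G=\Spin(5,4)$}

We realize the spinors as $\bigoplus_{i=0}^4\Lambda^i\R^4$, with $\nu$ spanning $\Lambda^0\R^4$. Then $Y_\nu=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$. The centre of the Levi subalgebra $\mathfrak{gl}(4,\R)$ gives a one-parameter group with weight $2-i$ on $\Lambda^i$. So $\mu=2$, and the $\mu_i$ consist of four ones and six zeros. The weight \eqref{weight} equals $2k-16$, whereas every number \eqref{possible} is at least $4+2(k-7)=2k-10$. Hence $\gamma=0$, and $\phi=0$.

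\medskip
These three cases prove Proposition~\ref{propII}. Together with Section~\ref{sec-I}, this completes the proof of Theorems~\ref{main} and \ref{tensor}.\hfill$\Box$

\end{document}
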